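\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Short proofs for perfect state transfer on graphs with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kempton, Lippner and Yau proved that no potential on a path with at least four vertices produces perfect state transfer between the endpoints. We give a short, self-contained proof, which consists of evaluating one triangular determinant and two traces and then counting factors of $2$. We also give a short proof of their second main theorem, that two non-adjacent vertices with the same non-empty neighborhood admit perfect state transfer under a suitable potential.
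\end{abstract}

\section{Introduction}

Let $G$ be a finite graph with adjacency matrix $A$. A \emph{potential} on $G$ is a real diagonal matrix $Q$ indexed by the vertices. It determines the Hamiltonian $H=A-Q$ and the Schr\"odinger equation
\[
\frac{d}{dt}\varphi_t=iH\varphi_t,
\]
whose solution is $\varphi_t=e^{itH}\varphi_0$. We write $\1_u$ for the standard basis vector of a vertex $u$.

\begin{definition}
Let $u\neq v$ be vertices. There is \emph{perfect state transfer} from $u$ to $v$ at time $T$ if $e^{iTH}\1_u=\gamma\1_v$ for some complex number $\gamma$ of modulus $1$.
\end{definition}

Kempton, Lippner and Yau~\cite{KLY} proved two main theorems about when a potential can create perfect state transfer. We reprove both, using only linear algebra and, for the second, the inverse and implicit function theorems. The references are given for credit and context, and no proof below depends on them.

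\paragraph{Paths:}
Let $P_n$ be the path on $n\geq2$ vertices. As in~\cite{KLY}, we call $n$ its length. For $Q=0$, transfer between the endpoints occurs only when $n=2$ or $n=3$~\cite{christandl}. Casaccino, Lloyd, Mancini and Severini~\cite{casaccino} conjectured that a potential removes this restriction, and the question also appears in Godsil's survey~\cite{godsil}. The answer is negative.

\begin{theorem}[Kempton--Lippner--Yau]\label{thm:path}
Let $n\geq4$ and let $Q$ be any potential on $P_n$. Then at no time is there perfect state transfer from one endpoint to the other.
\end{theorem}

The only earlier proof we know is the one in~\cite{KLY}. It shows, by an induction over traces of powers of the Hamiltonian, that the values of the potential are rational up to a shift and a common square root. It then clears denominators and excludes the possible parities through a sequence of congruence arguments.

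Our proof needs no arithmetic information about the potential. After a shift and a rescaling, every edge has weight $b=T/\pi$, symmetric eigenvectors have even eigenvalues, and antisymmetric eigenvectors have odd eigenvalues. The product of all differences between the two kinds of eigenvalue is therefore odd. But this product does not depend on the potential: it equals
\[
\pm\bigl(2b^{\lceil n/2\rceil}\bigr)^{\lfloor n/2\rfloor}.
\]
Two traces show that $b$ is rational for even $n$, and that $b^2$ is rational for odd $n$. For $n\geq4$ the factors of $2$ then cannot cancel.

The ingredients have the following history. The mirror symmetry in Lemma~\ref{lem:mirror} and the resulting parity condition are standard, see Kay~\cite{kay2010}, and the idea of using parity as the obstruction comes from~\cite{KLY}. For even $n$ the product formula is a special case of a theorem of Rutkevich~\cite[Theorem~1]{rutkevich}, who proved it by studying the zeros of the product and applied it to scattering theory. We give a direct proof for both parities of $n$. The two traces occur in~\cite{KLY}, and with our normalization in Kirkland, McLaren, Pereira, Plosker and Zhang~\cite[Section~3]{kirkland}. That paper and Kay~\cite{kay2019} also count factors of $2$ in products of eigenvalues, to rule out transfer for Laplacians of weighted paths. Our contribution is the observation that the product formula makes such a count possible for an arbitrary potential.

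\paragraph{Vertices with the same neighbors:}
The second theorem gives a large class of graphs on which a potential does help.

\begin{theorem}[Kempton--Lippner--Yau]\label{thm:twins}
Let $u\neq v$ be non-adjacent vertices of $G$ with the same non-empty set of neighbors. Then some potential on $G$ gives perfect state transfer from $u$ to $v$.
\end{theorem}

The hypothesis that the set is non-empty is tacit in~\cite{KLY}. It is necessary, since no state can leave an isolated vertex. We keep the strategy of~\cite{KLY}, which is to move the eigenvalues into position with the inverse function theorem. The bulk of that proof shows, by a calculation with symmetric polynomials, that a Jacobian determinant is not identically zero. We treat the common edge weight as a variable and work at the point where it vanishes. After a square root is taken in one coordinate, the Jacobian matrix at that point is triangular and visibly invertible. Perturbing from a diagonal matrix is a familiar device in inverse eigenvalue problems, see for example~\cite{monfared}.

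\section{Preliminaries}\label{sec:prelim}

Number the vertices of $P_n$ as $1,\dots,n$ along the path, and put $k'=n+1-k$. Let $R$ be the reflection $\1_k\mapsto\1_{k'}$. Its eigenspaces $V_+$ and $V_-$, for the eigenvalues $1$ and $-1$, have dimensions
\[
s=\lceil n/2\rceil\qquad\text{and}\qquad r=\lfloor n/2\rfloor\geq1.
\]

In this section and the next, we assume that some potential, not necessarily symmetric, gives perfect state transfer between the endpoints. Thus $e^{iTH}\1_1=e^{i\pi\theta}\1_n$ for some real $\theta$ and some $T\neq0$. Put
\[
b=T/\pi,\qquad J=bH-\theta I.
\]
Then $J$ is a real symmetric tridiagonal matrix, all entries next to its diagonal equal $b\neq0$, and $e^{i\pi J}\1_1=\1_n$.

\begin{lemma}\label{lem:mirror}
We have $e^{i\pi J}=R$.
\end{lemma}

\begin{proof}
The matrix $U=e^{i\pi J}$ is unitary and commutes with $J$. With the convention $\1_0=\1_{n+1}=0$, the identity $U\1_k=\1_{k'}$ holds for $k=0$ and $k=1$. Suppose it holds for $k-1$ and $k$, where $1\leq k<n$. Then $UJ\1_k=JU\1_k$ reads
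\[
b\,U\1_{k+1}+J_{k,k}\1_{k'}+b\1_{k'+1}
=b\1_{k'-1}+J_{k',k'}\1_{k'}+b\1_{k'+1}.
\]
So $U\1_{k+1}$ and $\1_{k'-1}$ differ by a multiple of $\1_{k'}$. Both are orthogonal to $\1_{k'}=U\1_k$, hence they are equal.
\end{proof}

In particular $J$ commutes with $R$, so it preserves $V_+$ and $V_-$. Let $\lambda_1,\dots,\lambda_s$ be its eigenvalues on $V_+$, and let $\mu_1,\dots,\mu_r$ be its eigenvalues on $V_-$.

\begin{corollary}\label{cor:parity}
Every $\lambda_j$ is an even integer and every $\mu_k$ is an odd integer. The traces $\Tr(RJ)$ and $\Tr(RJ^2)$ are integers.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:mirror} gives $e^{i\pi\lambda_j}=1$ and $e^{i\pi\mu_k}=-1$. Moreover $\Tr(RJ^m)=\sum_j\lambda_j^m-\sum_k\mu_k^m$ for $m=1,2$.
\end{proof}

\section{Paths with a potential}

We first prove the product formula, and then deduce Theorem~\ref{thm:path} for even and for odd $n$.

\begin{lemma}\label{lem:product}
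We have
\[
\prod_{j=1}^{s}\prod_{k=1}^{r}(\mu_k-\lambda_j)=\pm(2b^s)^r.
\]
Consequently $(2b^s)^r$ is an odd integer.
\end{lemma}

\begin{proof}
Let $p(x)=\prod_{j=1}^s(x-\lambda_j)$. Then $p(J)$ vanishes on $V_+$, and the double product is the determinant of $p(J)$ on $V_-$.

Put $f_k=\1_k-\1_{k'}$. Since $\1_k+\1_{k'}\in V_+$, we have $p(J)f_k=2p(J)\1_k$. As $J$ is tridiagonal and $p$ is monic of degree $s$, it follows that for $1\leq k\leq r$,
\[
p(J)f_k=2b^s\1_{s+k}+(\text{a linear combination of }\1_1,\dots,\1_{s+k-1}).
\]
The last $r$ entries of a vector in $V_-$ are its coordinates in the basis $f_{s+1},\dots,f_{s+r}$. So the matrix of $p(J)$ on $V_-$, from the basis $f_1,\dots,f_r$ to the basis $f_{s+1},\dots,f_{s+r}$, is triangular with every diagonal entry equal to $2b^s$. The second basis is $-f_r,\dots,-f_1$, so the determinant of $p(J)$ on $V_-$ is $\pm(2b^s)^r$.

Finally, each factor $\mu_k-\lambda_j$ is an odd integer by Corollary~\ref{cor:parity}.
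\end{proof}

For a non-zero rational number $x$, let $\nu(x)\in\mathbb Z$ be the exponent of $2$ in its prime factorization.

\subsection{Paths of even length}

\begin{proof}[Proof of Theorem~\ref{thm:path} for $n=2s$]
The trace of $RJ$ is the sum of the antidiagonal entries of $J$. Only the middle edge contributes, so
\[
\Tr(RJ)=2b.
\]
By Corollary~\ref{cor:parity}, $b$ is rational. By Lemma~\ref{lem:product}, $(2b^s)^r$ is odd, so
\[
1+s\,\nu(b)=0.
\]
Thus $s$ divides $1$, and $n=2$.
\end{proof}

\subsection{Paths of odd length}

\begin{proof}[Proof of Theorem~\ref{thm:path} for $n=2s-1$]
Now $s$ is the middle vertex. Summing the antidiagonal entries of $J$ and of $J^2$ gives
\[
\Tr(RJ)=J_{s,s},\qquad
\Tr(RJ^2)=(J^2)_{s,s}+2(J^2)_{s-1,s+1}=(J_{s,s})^2+4b^2.
\]
By Corollary~\ref{cor:parity}, $b^2$ is rational. By Lemma~\ref{lem:product}, $(4b^{2s})^r$ is the square of an odd integer, so
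\[
2+s\,\nu(b^2)=0.
\]
Thus $s$ divides $2$, and $n\leq3$.
\end{proof}

\begin{rem}
Both remaining cases occur with $Q=0$. The path $P_2$ has transfer at time $\pi/2$, where $b=1/2$, and $P_3$ has transfer at time $\pi/\sqrt2$, where $b^2=1/2$.
\end{rem}

\section{Vertices with the same neighbors}

Let $G$, $u$ and $v$ be as in Theorem~\ref{thm:twins}. We now list the vertices as $u,v,1,\dots,n$. For $t\in\R$ and $d\in\R^n$, put
\[
M(t,d)=tA+\diag(0,0,d_1,\dots,d_n).
\]
This symmetric matrix annihilates $\1_u-\1_v$, so it preserves the orthogonal complement of that vector. In the orthonormal basis $(\1_u+\1_v)/\sqrt2,\1_1,\dots,\1_n$ of the complement, it acts as
\[
N(t,d)=\begin{bmatrix}0&tw^{\mathsf T}\\ tw&tB+\diag(d)\end{bmatrix}.
\]
Here $B$ is the adjacency matrix of $G-\{u,v\}$, and $w\neq0$ is $\sqrt2$ times the indicator vector of the common neighborhood. The plan is to make all eigenvalues of $N(t,d)$ odd multiples of one number.

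\begin{lemma}\label{lem:spectrum}
For every sufficiently small $\varepsilon>0$, there are $t>0$ and $d\in\R^n$ such that $N(t,d)$ has the eigenvalues $-\varepsilon,1,3,\dots,2n-1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
Apply Lemma~\ref{lem:spectrum} with $\varepsilon=1/m$, where $m$ is a large odd integer. All eigenvalues of $mN(t,d)$ are then odd integers. Hence $e^{i\pi mM(t,d)}$ negates $\1_u+\1_v$ and fixes $\1_u-\1_v$, so it sends $\1_u$ to $-\1_v$. The potential $Q=-t^{-1}\diag(0,0,d_1,\dots,d_n)$ has Hamiltonian $H=M(t,d)/t$, and therefore gives perfect state transfer at time $T=\pi mt$.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:spectrum}}

Let $d^*=(1,3,\dots,2n-1)$. The matrix $N(0,d^*)$ is diagonal with distinct diagonal entries. By the implicit function theorem applied to the characteristic polynomial, the eigenvalues $\lambda_0<\lambda_1<\dots<\lambda_n$ of $N(t,d)$ are smooth functions of $(t,d)$ in a neighborhood of $(0,d^*)$. At $t=0$ they are $0,d_1,\dots,d_n$.

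The matrix $C=tB+\diag(d)-\lambda_0I$ equals $\diag(d^*)$ at $(0,d^*)$. After shrinking the neighborhood, we may assume that it is positive definite throughout. Then $g=w^{\mathsf T}C^{-1}w$ is a smooth positive function of $(t,d)$. Taking the Schur complement of $C$ gives
\[
0=\det\bigl(N(t,d)-\lambda_0I\bigr)=(-\lambda_0-t^2g)\det C,
\]
so $\lambda_0=-t^2g$. Consider the smooth map
\[
\Phi(t,d)=\bigl(t\sqrt g,\ \lambda_1,\dots,\lambda_n\bigr).
\]
It satisfies $\Phi(0,d)=(0,d)$, and so
\[
D\Phi(0,d^*)=\begin{bmatrix}\sqrt{g(0,d^*)}&0\\ \ast&I\end{bmatrix},
\]
which is invertible. By the inverse function theorem, the image of $\Phi$ contains a neighborhood of $(0,d^*)$. Thus for every sufficiently small $\varepsilon>0$ there is a point with $\Phi(t,d)=(\sqrt\varepsilon,d^*)$. At this point $t>0$, $\lambda_0=-\varepsilon$ and $(\lambda_1,\dots,\lambda_n)=d^*$. \qed

\end{document}
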